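\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[Meromorphic solutions and Levi's theorem]{Meromorphic solutions of vector fields and Levi's extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34M05, 37F75; Secondary 32D15.}
\keywords{Meromorphic solutions; Levi's theorem; Liouvillian first integral; Riccati foliation}

\begin{abstract}
Rebelo and Reis stated that if a meromorphic vector field on a projective manifold has sufficiently many meromorphic solutions, then its enlarged leaves are not hyperbolic and its invariant surfaces carry Liouvillian first integrals. We show that both assertions need a correction, and we give a short proof of the corrected theorem. Levi's extension theorem, applied to the flow, replaces the analysis of separatrices under blow ups and Brunella's theorem on the leafwise Poincar\'e metric. It also shows that all solutions are meromorphic.
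\end{abstract}

\maketitle

\section{Introduction}

Algebraic differential equations whose solutions are meromorphic on $\C$ have been studied since Painlev\'e, and one expects this property to constrain their dynamics. This paper concerns a result of Rebelo and Reis in that direction.

Throughout, $X\not\equiv 0$ is a meromorphic vector field on a connected projective manifold $M$ of dimension $n\geq 2$, and $\fol$ is its foliation. We write $\mathcal M\subset M$ for the union of the leaves parameterized by solutions of $X$ that are meromorphic on $\C$. The main theorem of \cite{RR} (Theorem~A there) makes two assertions when $\mathcal M$ has Hausdorff dimension greater than $2n-2$:
\begin{itemize}
\item[(RR1)] no enlarged leaf of $\fol$ is hyperbolic;
\item[(RR2)] $\fol$ has a Liouvillian first integral on each invariant irreducible surface not contained in $\Sing(\fol)$.
\end{itemize}
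With the definitions printed in \cite{RR}, neither assertion is true, so the theorem cannot be proved exactly as stated. The first is repaired by one change in the definition of a vanishing end (Definition~\ref{ends}), a change already implicit in the constructions of \cite{RR}. The second has exceptions, and we say exactly which surfaces are exceptional.

\medskip
\noindent{\bf Theorem A}. {\sl Assume that $\mathcal M$ has Hausdorff dimension greater than $2n-2$, or merely that it is not pluripolar. Then:
\begin{itemize}
\item[(1)] No enlarged leaf of $\fol$, in the sense of Definition~\ref{ends}, is hyperbolic.
\item[(2)] On every invariant irreducible surface $N\not\subset\Sing(\fol)$, exactly one of the following holds for the induced foliation.
\begin{itemize}
\item[(a)] It has a non-constant Liouvillian first integral.
\item[(b)] It is birational to a Riccati equation over $\C(x)$ with no algebraic solution, with an irregular singular point, and with virtually cyclic monodromy.
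\end{itemize}
\end{itemize}}

\medskip
\noindent{\bf Theorem B}. {\sl The two vector fields below satisfy the hypothesis on $\mathcal M$.
\begin{itemize}
\item[(1)] The field $y\,\partial_x+6x^2\partial_y$ on $\PP^2$ contradicts {\rm (RR1)} for the definition of enlarged leaf printed in \cite{RR}.
\item[(2)] The field $\partial_x+(x-w^2)\partial_w$ on $\PP^1\times\PP^1$ has no Liouvillian first integral, and so contradicts {\rm (RR2)}.
\end{itemize}}

\medskip
Some comments are in order. In case (b) there is still a multivalued first integral on a Zariski open set, with virtually cyclic monodromy. Solvability of the monodromy is the property examined in \cite[Section~5]{RR}. If such integrals are also admitted as being of Liouvillian type, then Theorem~A gives (RR2) without exception.

The proof in \cite{RR} studies large families of separatrices under repeated blow ups, in order to apply Brunella's theorem on the leafwise Poincar\'e metric \cite{Br-var,Br-unif}. The detour is motivated by the lack of control on how the poles of a solution vary with the initial condition \cite[Section~6]{RR}. Levi's theorem requires no such control. It shows directly that the flow is meromorphic in time and initial condition together, and a rescaling of time then produces an entire curve along every leaf.

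The only deep result we need is McQuillan's theorem on entire curves in foliated surfaces, which is used in the same form in \cite{RR}. Besides the blow ups and Brunella's theorem, we also dispense with the Epstein--Millett--Tischler theorem, the classification of surfaces carrying vector fields, and the Tits alternative.

Several ideas are borrowed. Proposition~\ref{flow} is an instance of Rothstein's theorem on separate meromorphy \cite{Ro}, \cite[Section~4]{JP}, which is easier for flows and which we prove in that case. Potential theory was applied to flows by Suzuki \cite{Su}. The rescaling of time is the device by which Guillot and Rebelo extend leafwise affine structures to invariant divisors \cite[Proposition~8]{GR}; for foliated projective structures see \cite{DG}. Claim~1 below is a form of a standard fact on semicomplete fields \cite{GR,Gu}. On surfaces, the closest results are those of Brunella \cite{Br-compl} and Guillot \cite{Gu}, who also combine McQuillan's theorem with a study of Riccati foliations.

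\medskip
\noindent{\bf Outline of the paper}.
Section~\ref{prelim} contains the definitions and the extension theorems. Section~\ref{flows} constructs the entire curves, and Section~\ref{surfaces} deduces the integrability statement from them. Section~\ref{enlarged}, which is independent of Section~\ref{surfaces}, deals with enlarged leaves. The counterexamples are in Section~\ref{final}.

\medskip
\noindent{\bf Background on pluripolar sets}.
Proper analytic sets are pluripolar, and so are countable unions of pluripolar sets. A pluripolar subset of $M$ has Hausdorff dimension at most $2n-2$ \cite[Section~5.9]{AG}. From now until the end of Section~\ref{enlarged} we assume only that $\mathcal M$ is not pluripolar.

\section{Foliations, vanishing ends, and extension theorems}\label{prelim}

The \emph{leaves} of $\fol$ are those of its restriction to $M\setminus\Sing(\fol)$. A \emph{flow box} is a chart $\D\times B$ with coordinates $(x,y)$, where $B\subset\C^{n-1}$ is a ball centered at $0$, in which $X=h(x,y)\,\partial_x$ with $h$ meromorphic. The discs $\D\times\{y\}$ are its \emph{plaques}.

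An \emph{entire curve} is a non-constant holomorphic map $\C\to M$. A meromorphic map from a Riemann surface to $M$ is holomorphic, so the non-constant meromorphic solutions of $X$ are entire curves.

As in \cite{Si}, a function is \emph{Liouvillian} if it lies in a differential field, with constants $\C$, obtained from the rational functions by successively adjoining algebraic elements, primitives, and exponentials of primitives. The existence of a Liouvillian first integral is a birational invariant.

\begin{defi}\label{ends}
Let $K$ be a closed subset of a leaf $L$, isomorphic to $\{0<|s|\leq 1\}$. It is a \emph{vanishing end} if the holonomy along $\partial K$ has finite order $k$ and there are a meromorphic map $\Psi:\D\times\D^{n-1}\dashrightarrow M$ and an analytic set $I\subset\D\times\D^{n-1}$ such that:
\begin{itemize}
\item $I$ meets each disc $\D\times\{y\}$ in a discrete set, and meets $\D\times\{0\}$ exactly at the origin;
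\item outside $I$, the map $\Psi$ is a holomorphic immersion sending these discs into leaves;
\item $\Psi(\cdot,0)$ is a covering of degree $k$ from $\D\setminus\{0\}$ onto the interior of $K$.
\end{itemize}
The \emph{enlarged leaf} $\widehat L$ is the Riemann surface obtained from $L$ by filling in the puncture of each vanishing end.
\end{defi}

The definition in \cite{RR}, taken from Brunella, requires in addition that $I$ be the indeterminacy set of $\Psi$. This is the only difference. The maps constructed in \cite[Section~3]{RR} are flow boxes across a non-invariant exceptional divisor, composed with a blow down. They contract a divisor, so they satisfy Definition~\ref{ends} but not the additional requirement.

We use the following classical results; see \cite{Le}, \cite{Siu}.

\begin{theorem}[Levi]\label{levi}
Let $W$ be a connected complex manifold and let $u$ be meromorphic on $\{r<|t|<1\}\times W$. Suppose that, for all $w$ in a non-pluripolar set $E$, the function $u(\cdot,w)$ is defined and extends meromorphically to $\D$. Then $u$ extends meromorphically to $\D\times W$.
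\end{theorem}

\begin{theorem}[Thullen type extension]\label{thullen}
Let $H$ be a hypersurface in a complex manifold $Y$. If a meromorphic function on $Y\setminus H$ extends meromorphically across some point of each irreducible component of $H$, then it extends meromorphically to $Y$.
\end{theorem}

Both statements apply to maps into $M$, by taking affine coordinates in a projective embedding. The second is a consequence of the first, and the first is elementary. To recall why, suppose that $u=\sum_{j\in\Z}u_j(w)t^j$ is holomorphic. For some $m$, the negative part of this series is rational of degree at most $m$ for a non-pluripolar set of $w$. The vectors $(u_{-j},\dots,u_{-j-m})$, $j\geq1$, then have rank at most $m$ on that set, hence on all of $W$. A linear relation among the columns gives a polynomial $Q(t,w)\not\equiv0$ in $t$ such that $Qu$ has no negative part.

\section{Meromorphic flows and entire curves}\label{flows}

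Let $\Omega\subset M$ be the complement of the polar divisor of $X$. The local flow $\Phi(t,p)$ of $X$ is holomorphic near $\{0\}\times\Omega$.

\begin{prop}\label{flow}
The flow extends to a meromorphic map $\Phi:\C\times\Omega\dashrightarrow M$. In particular, every solution of $X$ is meromorphic on $\C$.
\end{prop}

Let $W$ be a connected complex manifold and let $F$ be a holomorphic map to $M$ defined near $\{0\}\times W\subset\C\times W$. Denote by $R(w)$ the supremum of the radii $r$ such that $F$ extends meromorphically to $\{|t|<r\}\times U$ for some neighborhood $U$ of $w$. These extensions glue to a meromorphic map on $\{|t|<R(w)\}$. The next lemma goes back to Hartogs and Levi.

\begin{lemma}\label{radius}
If $R=\infty$ on a non-pluripolar set, then $F$ extends meromorphically to $\C\times W$. Moreover, each germ $F(\cdot,w)$ then extends holomorphically to $\C$.
\end{lemma}

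\begin{proof}
The function $v=-\log R$ is upper semicontinuous. We check that it is plurisubharmonic, the constant $-\infty$ being allowed. In affine coordinates $(w_1,w')$ of a chart, consider the disc $\Delta=\{|w_1|\leq1,\ w'=0\}$ and a polynomial $P(w_1)$ with $v<\operatorname{Re}P$ on $\partial\Delta$. The map
$$
(\tau,w_1,w')\longmapsto F(\tau e^{-P(w_1)},w_1,w')
$$
is meromorphic for $|\tau|<1$, $|w_1|$ near $1$, and $w'$ small. For small $\tau$ it is holomorphic near the whole of $\Delta$. Apply Theorem~\ref{levi} with $w_1$ as the disc variable. The map extends near $\Delta$ for all $|\tau|<1$, so $v\leq\operatorname{Re}P$ on $\Delta$.

Thus $v$ is plurisubharmonic, and the hypothesis forces $v\equiv-\infty$. Finally, no line $\C\times\{w\}$ is contained in the indeterminacy set, because $F$ is holomorphic at $(0,w)$. So $F$ can be restricted to each line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flow}]
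The set $E=\mathcal M\cap\Omega$ is not pluripolar, and for $p\in E$ the solution $\phi_p$ through $p$ is a holomorphic map $\C\to M$. Discard the points of $E$ having a neighborhood in which $E$ is pluripolar. They form a pluripolar set, so by Lemma~\ref{radius} it suffices to show that $R(p)=\infty$ at each remaining point $p$.

The set $Z=\phi_p^{-1}(M\setminus\Omega)$ is discrete. Take an arbitrarily large closed disc centered at $0$ whose boundary avoids $Z$, and remove small disjoint open discs around the points of $Z$ that it contains. Call the result $Q$. Cover $Q$ by finitely many small discs whose closures avoid $Z$, and join each of them to $0$ by a path in $Q$.

By holomorphic dependence on initial conditions, $\Phi$ continues along these paths and over these discs, for all initial points in a connected neighborhood $U$ of $p$. For $p'\in E\cap U$ every continuation coincides with $\phi_{p'}$. Since $E\cap U$ is not pluripolar, the continuations agree on overlaps. Hence $\Phi$ is holomorphic near $Q\times U$. Theorem~\ref{levi}, applied with the set $E\cap U$, now extends $\Phi$ over each of the removed discs.
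\end{proof}

The leaves contained in the divisor of zeros and poles of $X$ are reached by rescaling time.

\begin{prop}\label{entire}
For every plaque of $\fol$ there is an entire curve sending a neighborhood of $0$ into that plaque.
\end{prop}

\begin{proof}
Let the plaque be $\D\times\{0\}$ in a flow box where $X=h\,\partial_x$. For a generic vector $e\in\C^{n-1}$ and small $s$, we can write $h(x,se)=s^k h_1(x,s)$, where $k\in\Z$ and $h_1$ is holomorphic and non-zero at some point $(x_0,0)$. Solve
$$
\dot\xi=h_1(\xi,s),\qquad \xi(0,s)=x_0,
$$
and put $F(t,s)=(\xi(t,s),se)$. This map is holomorphic near $(0,0)$. For small $s\neq0$ we have $F(t,s)=\Phi\bigl(s^{-k}t,(x_0,se)\bigr)$, so $R(s)=\infty$ by Proposition~\ref{flow}. By Lemma~\ref{radius}, the non-constant germ $F(\cdot,0)$ extends to $\C$.
\end{proof}

\section{Invariant surfaces and Liouvillian first integrals}\label{surfaces}

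A foliation on a surface is \emph{Riccati} (resp.\ \emph{turbulent}) if it is transverse to the general fiber of a fibration of genus $0$ (resp.\ $1$). The following statement combines McQuillan's theorem on entire curves with the classification of foliations of Kodaira dimension $0$ and $1$; see \cite{Mc1,Mc2} and \cite[Chapters~8 and~9]{Br-book}.

\begin{theorem}[McQuillan]\label{mcq}
Let $\calg$ be a foliation on a smooth projective surface $S$, tangent to a Zariski dense entire curve. Then one of the following holds:
\begin{itemize}
\item[(i)] there are a smooth projective surface $S'$ and a dominant rational map $S'\dashrightarrow S$ under which $\calg$ pulls back to the foliation of a global holomorphic vector field;
\item[(ii)] $\calg$ is birational to a turbulent foliation;
\item[(iii)] $\calg$ is birational to a Riccati foliation.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of item {\rm (2)} of Theorem~A]
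That (a) and (b) exclude each other is Lemma~\ref{nonliouville} below. We prove that one of them holds.

Let $\calg$ be the induced foliation on a desingularization $S$ of $N$. An entire curve sending a disc into $N$ lies in $N$, and if it meets a suitable Zariski open set it lifts to a given birational model. Hence, on any such model, Proposition~\ref{entire} holds for all plaques in a Zariski open set.

We may assume that $\calg$ has no rational first integral. By Jouanolou's theorem \cite{Jo}, it then has only finitely many invariant algebraic curves. A plaque outside these curves gives a Zariski dense entire curve, so Theorem~\ref{mcq} applies. In cases (i) and (ii) we shall find a closed rational $1$-form $\omega$ defining $\calg$ over a finite extension of $\C(S)$. Then $\int\omega$ is a Liouvillian first integral.

\smallskip
\noindent\emph{Case} (i). Let $Z$ be the vector field on $S'$. The Zariski closure of its flow in the algebraic group $\operatorname{Aut}^0(S')$ is commutative. It has a two-dimensional orbit, since the general leaf is not algebraic. So its Lie algebra contains a field $Z'$ with $[Z,Z']=0$ and $Z\wedge Z'\not\equiv0$. The form defined by $\omega(Z)=0$ and $\omega(Z')=1$ is closed.

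\smallskip
\noindent\emph{Case} (ii). Transport along the leaves identifies the general fibers with one elliptic curve $\mathcal E$. After a finite base change the fibration is therefore birational to a product $C\times\mathcal E$. Let $dz$ be the invariant form on $\mathcal E$. The foliation is given by $dz=\alpha(x,z)\,dx$, where $\alpha$ is rational and has no poles on a general fiber. Thus $\alpha$ does not depend on $z$, and $\omega=dz-\alpha\,dx$ is closed.

\smallskip
\noindent\emph{Case} (iii). We work on a model $C\times\PP^1$, where the foliation is
$$
dw=\alpha_2w^2+\alpha_1w+\alpha_0 .
$$
Here the $\alpha_i$ are rational $1$-forms on the curve $C$, with poles in a finite set $\Sigma$. We count $w\equiv\infty$ as a solution when that section is invariant.

If there is an algebraic solution, a M\"obius transformation over a finite extension of $\C(C)$ sends it to $\infty$. The equation becomes $dw=\beta_1w+\beta_0$, with Liouvillian first integral $we^{-\int\beta_1}-\int\beta_0e^{-\int\beta_1}$. Assume from now on that there is no algebraic solution.

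Let $b\in\Sigma$, with local coordinate $x$ and local monodromy $\mu_b\in\operatorname{PSL}(2,\C)$. Call a local solution at $b$ \emph{algebroid} if it is a meromorphic function of some root $x^{1/d}$. If three local solutions are algebroid, then all are, because cross-ratios of solutions are constant. In that case $\mu_b$ has finite order $m_b$, and we call \emph{special} the solutions fixed by a non-trivial power of $\mu_b$. Otherwise we put $m_b=\infty$ and call \emph{special} the algebroid solutions. In both cases at most two local solutions are special.

The special solutions thus lie in finitely many leaves of $(C\setminus\Sigma)\times\PP^1$. Take the entire curve $(g,w):\C\to C\times\PP^1$ provided by a plaque of some other leaf. Over $C\setminus\Sigma$ it stays in that leaf, and $g$ is not constant. If $g$ takes a value $b\in\Sigma$ with multiplicity $d$, then $w$ defines an algebroid solution at $b$ which is fixed by $\mu_b^d$ and is not special. So $m_b$ is finite and divides $d$.

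Therefore $g$ is a non-constant orbifold map from $\C$ to the orbifold $\mathcal O$ obtained from $C$ by giving each $b$ the multiplicity $m_b$, the points with $m_b=\infty$ being removed. If $\mathcal O$ were hyperbolic, $g$ would lift to the disc. Hence $\chi(\mathcal O)\geq0$, and $\pi_1^{\rm orb}(\mathcal O)$ is virtually abelian. The monodromy group is a quotient of this group, so it has a finite orbit in $\PP^1$. This orbit gives a finitely valued solution $w_0$.

As $w_0$ is not algebraic, it fails to be algebroid at some $b\in\Sigma$, and then $m_b=\infty$. This point is irregular for the trace-free linear system whose projectivization is our equation. Indeed, $w_0$ is the ratio of the entries of a vector solution which is an eigenvector of a power of the local monodromy. At a regular singular point such a vector is $x^\rho$ times a meromorphic function of some $x^{1/d}$, and $w_0$ would be algebroid.

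Finally, $\mathcal O$ is not compact and $\chi(\mathcal O)\geq0$. So $C=\PP^1$, and the signature of $\mathcal O$ is $(\infty)$, $(m,\infty)$, $(\infty,\infty)$, or $(2,2,\infty)$. The corresponding groups are virtually cyclic, and (b) holds.
\end{proof}

\section{Enlarged leaves and families of entire curves}\label{enlarged}

To recognize vanishing ends, we place an entire curve of each leaf in a family of full dimension.

\begin{prop}\label{family}
For every leaf $L$ there are a ball $B\subset\C^{n-1}$ centered at $0$ and a meromorphic map $F:\C\times B\dashrightarrow M$ such that:
\begin{itemize}
\item[(i)] near $\{0\}\times B$, the map $F$ is a holomorphic immersion sending the lines $\C\times\{y\}$ into leaves, and $F(0,0)\in L$;
\item[(ii)] for almost every $y$, each holomorphic germ $g$ with $F(g(t),y)=F(t,y)$ is a translation.
\end{itemize}
\end{prop}

\begin{proof}[Proof of item {\rm (1)} of Theorem~A, assuming Proposition~\ref{family}]
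We show that the entire curve $\varphi=F(\cdot,0)$ lifts to a holomorphic map $\C\to\widehat L$. This prevents $\widehat L$ from being hyperbolic.

Let $I$ be the union of the indeterminacy set of $F$ and the closure of its critical set. It is analytic and disjoint from $\{0\}\times B$, so it meets each line in a discrete set. Outside $I$, the map $F$ sends $\partial_t$ to a non-vanishing field tangent to $\fol$. It therefore avoids $\Sing(\fol)$ and sends lines into leaves. So $\varphi$ is a holomorphic map to $L$ except at the isolated points $t_0$ with $\varphi(t_0)\in\Sing(\fol)$.

In a suitable coordinate $\tau$ centered at such a point, $\varphi=\nu(\tau^d)$, where $\nu$ is an injective parameterization of a curve germ. We may assume that this holds near $\{|\tau|\leq1\}$ and that $I$ meets this disc only at its center. Put $K=\nu(\{0<|s|\leq1\})\subset L$. The map $F$ is a foliated local biholomorphism along the circle $|\tau|=1$, which covers $\partial K$ exactly $d$ times. So the holonomy along $\partial K$ has finite order $k$ dividing $d$.

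Compare the germs of $F$ at the points $\tau=1$ and $\tau=e^{2\pi ik/d}$. Since the holonomy along $k$ turns is trivial, they satisfy $F(g(t,y),y)=F(t,y)$ for a holomorphic germ $g$ such that $g(\cdot,0)$ is the rotation $\tau\mapsto e^{2\pi ik/d}\tau$. By (ii), $\partial_tg\equiv1$. The rotation is thus a translation in $t$ fixing $t_0$, so $k=d$.

The restriction of $F$ to $\{|\tau|<1\}\times B$ now shows that $K$ is a vanishing end. Hence $\varphi$ extends across $t_0$ as a map to $\widehat L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
In a flow box with $\D\times\{0\}\subset L$, write
$$
X=a(y)f(x,y)\,\partial_x,
$$
where $a$ and $f$ are meromorphic and no component of the divisor of $f$ is invariant. Each such component is generically transverse to the plaques, so it meets the plaques over an open set of values of $y$. Moving the origin along its plaque, we may assume that $\{x=0\}$ is not one of these components.

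Let $B^*\subset B$ be the complement of the divisor of $a$ and of the set of $y$ for which $(0,y)$ lies on the divisor of $f$. For $y\in B^*$ put
$$
\phi_y(t)=\Phi\bigl(t/a(y),(0,y)\bigr).
$$
This is an entire curve extending the solution of $f\,\partial_x$ through $(0,y)$, and it is meromorphic in $(t,y)\in\C\times B^*$. Let $\Lambda_y\subset\C$ be its discrete group of periods. By uniqueness of solutions,
\begin{equation}\label{periods}
\phi_y(t_1)=\phi_y(t_2)\in\Omega\quad\Longrightarrow\quad t_1-t_2\in\Lambda_y .
\end{equation}

\smallskip
\noindent\emph{The main case.} Suppose that the central plaque is not contained in the divisor of $f$. After moving the origin and shrinking the box, $f$ is holomorphic and nowhere zero. Let $F(\cdot,y)$ be the local solution of $f\,\partial_x$ through $(0,y)$. It equals $\phi_y$ for $y\in B^*$, so $F$ extends to $\C\times B$ by Lemma~\ref{radius}. Property (i) is clear, and (ii) follows from \eqref{periods}.

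\smallskip
\noindent\emph{The remaining case.} Suppose that the central plaque lies in the divisor of $f$. This concerns only leaves contained in a non-invariant component of the divisor of $X$. We shall replace time by a projective coordinate on the leaves.

Let $C_y$ be the compactification of $\C/\Lambda_y$. It is $\PP^1$ or an elliptic curve, and $\partial_t$ extends to it holomorphically.

\smallskip
\noindent\emph{Claim 1. For $y\in B^*$, the integral $t=\int_0^x dx/f$ embeds the plaque over $y$ in $C_y$, sending $f\,\partial_x$ to $\partial_t$.}

Away from the discrete set of zeros and poles of $f(\cdot,y)$, analytic continuation gives $\phi_y(t(x))=(x,y)$ for every branch of $t$. By \eqref{periods}, $t$ is well defined modulo $\Lambda_y$, and the same identity shows that it is injective. An injective map has no essential singularities, so it extends to an embedding of the plaque. This proves the claim.

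\smallskip
It follows that $f$ has no poles. We shrink the box so that $f$ and $f_x$ are bounded. As $f$ vanishes on the central plaque, the open set $V$ of those $y\in B^*$ whose plaque contains a zero of $f$ is non-empty. For $y\in V$, Claim~1 gives $C_y=\PP^1$, so $\Lambda_y$ is cyclic.

\smallskip
\noindent\emph{Claim 2. There are cyclic groups $\Gamma_y\subset\Lambda_y$, $y\in B^*$, equal to $\Lambda_y$ for almost every $y$, and a holomorphic function $c$ on $B$, such that $c(y)=-4\pi^2/T^2$ if $\Gamma_y=\Z T\neq0$ and $c(y)=0$ if $\Gamma_y=0$.}

The non-zero periods have modulus at least some $\delta>0$ independent of $y$. Indeed, for uniformly small $t$ the solution $\xi$ of $\dot\xi=f(\xi,y)$, $\xi(0)=0$, stays in the plaque, and $\dot\xi(t)/\dot\xi(0)=\exp\int_0^tf_x$ has positive real part. So $\xi$ does not return to $0$.

The set $P=\{(T,y):T\in\Lambda_y\}$ is closed in $\C\times B^*$. Near one of its points it is defined by $\phi_y(T+t_1)=\phi_y(t_1)$, where $t_1$ is small and generic, so that both sides are holomorphic in $(T,y)$. The $x$-component of this equation determines $T$ as a holomorphic function of $y$, and the other components do not involve $T$. Thus $P$ is locally a holomorphic graph, either over an open set or over a proper analytic subset.

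Let $\Gamma\subset P$ consist of the points of the first kind, that is, of the periods which deform to all nearby $y$. Then $\Gamma$ is closed, its fibers $\Gamma_y$ are groups, and $\Gamma_y=\Lambda_y$ for almost every $y$. Being closed and locally a graph, $\Gamma$ has fibers that vary continuously on compact subsets of $\C$. By the uniform bound $\delta$, the sums $G_j(y)=\sum_{T\in\Gamma_y\setminus0}T^{-j}$ are continuous for $j=4,6$.

The modular discriminant $20G_4^3-49G_6^2$ is non-zero exactly where $\Gamma_y$ is a lattice. There it is holomorphic, since a basis deforms holomorphically. Rad\'o's theorem states that a continuous function which is holomorphic outside its zero set is holomorphic. So the discriminant is holomorphic on $B^*$. It vanishes on $V$, hence everywhere, and all the $\Gamma_y$ are cyclic.

The function $c$ of the statement is now continuous, bounded by $4\pi^2/\delta^2$, and holomorphic where it is non-zero. By the theorems of Rad\'o and Riemann it is holomorphic on $B$. This proves the claim.

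\smallskip
For a function $q$ of one variable put $D(q)=q'^2-2qq''$. Then $D(q)'=-2qq'''$, and for a quadratic polynomial $D(q)$ is the discriminant. If a change of coordinate $z(x)$ transforms $f\,\partial_x$ into $q\,\partial_z$, the chain rule for the Schwarzian derivative, applied to $t=\int dx/f=\int dz/q$, gives
\begin{equation}\label{schwarz}
\{z,x\}=\frac{D(f)-D(q)}{2f^2}.
\end{equation}

Consider $\sigma=(D(f)-c)/(2f^2)$, derivatives being taken in $x$. For almost every $y\in V$, the field $\partial_t$ on $C_y=\PP^1$ has discriminant $c(y)$. By \eqref{schwarz}, $\sigma(\cdot,y)$ is then the Schwarzian derivative of the embedding in Claim~1, so it has no poles. Therefore no component of $\{f=0\}$ is polar for $\sigma$, and $\sigma$ is holomorphic.

Solve $\{z,x\}=\sigma$ with $z=0$, $z_x=1$, $z_{xx}=0$ along $x=0$. After shrinking $B$, the functions $(z,y)$ are coordinates on a flow box $U=\{|z|<\varepsilon\}\times B$. Write $f\,\partial_x=q(z,y)\,\partial_z$. By \eqref{schwarz} we have $D(q)=c(y)$, so $q$ is a polynomial in $z$ of degree at most two, with discriminant $c(y)$. We regard $q\,\partial_z$ as a vector field on $\PP^1\times B$, with zero set $H$.

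For $y\in B^*$, the integral $\int_0^z dz/q$ is therefore an isomorphism from the complement of the zeros in $\PP^1$ onto $\C/\Gamma_y$. Hence
$$
\psi(z,y)=\phi_y\Bigl(\int_0^z\frac{dz}{q}\Bigr)
$$
is a meromorphic map on $(\PP^1\times B^*)\setminus H$, which agrees on $U$ with the parameterization of the flow box. By Theorem~\ref{thullen}, it extends across all the components of $H\cup(\PP^1\times(B\setminus B^*))$ that meet $U$, away from the other components.

Every component that does not dominate $B$ meets $U$. Those that dominate $B$ have total degree at most two, and one of them meets $U$, because a non-invariant component of $\{f=0\}$ passes through the origin. So at most one component is left, and it is the graph of a meromorphic function $\beta$ with $|\beta|\geq\varepsilon$. Then $1/\beta$ is holomorphic, and the coordinate change $z\mapsto z/(1-z/\beta(y))$ moves this component to infinity.

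We obtain a meromorphic map $F$ on $\C\times B$ satisfying (i). When $\Gamma_y=\Lambda_y$, \eqref{periods} shows that $F(\cdot,y)$ is injective outside a countable set. This gives (ii).
\end{proof}

\section{Final comments and the two counterexamples}\label{final}

The next lemma is a well-known consequence of Singer's theorem. It completes the proof of Theorem~A.

\begin{lemma}\label{nonliouville}
A Riccati equation $w'=a_2w^2+a_1w+a_0$ over $\C(x)$ with no algebraic solution has no non-constant Liouvillian first integral.
\end{lemma}

\begin{proof}
We have $a_2\neq0$, since $w\equiv\infty$ is not a solution. Let $Y=\partial_x+(a_2w^2+a_1w+a_0)\partial_w$. By Singer's theorem \cite{Si}, a Liouvillian first integral yields an integrating factor $\exp\int\eta$, with $\eta$ a closed rational $1$-form. This means that
$$
\eta(Y)=-\operatorname{div}Y=-2a_2w-a_1 .
$$
A polar curve of $\eta$ in $\C^2$ other than a vertical line would not be invariant. Near a general point of it, take coordinates $(u,v)$ in which $Y=\partial_u$ and the curve is $\{u=0\}$, and write $\eta=\eta_1\,du+\eta_2\,dv$. Then $\eta_1=\eta(Y)$ is holomorphic, and so is $\partial_u\eta_2=\partial_v\eta_1$. Thus $\eta$ has no pole along the curve, a contradiction.

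It follows that $\eta=dP+r(x)\,dx$ with $P\in\C(x)[w]$ and $r\in\C(x)$. If $P$ has degree $m\geq1$ in $w$, then $\eta(Y)$ has degree $m+1\geq2$. Otherwise $\eta(Y)$ does not depend on $w$. Neither is possible, as $\eta(Y)$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem~B]
(1) The field $y\,\partial_x+6x^2\partial_y$ preserves $4x^3-y^2$. On each non-zero level its solutions are $(\wp,\wp')$ for a Weierstrass function $\wp$, so $\mathcal M$ has full measure. The closures of these levels all pass through $[0:1:0]$, which is therefore a singular point of $\fol$. So each non-zero level $L\subset\C^2$ is a leaf. It is a once-punctured torus, hence hyperbolic.

Suppose that its end were vanishing, with $I$ the indeterminacy set of $\Psi:\D^2\dashrightarrow\PP^2$. Then $I$ is discrete, so for small $s\neq0$ the disc $\{|t|\leq1/2\}\times\{s\}$ avoids $I$ and is sent into a leaf. This leaf lies in $\C^2$, because it passes near $L$ and the line at infinity is invariant. By the maximum principle, the images of these discs are uniformly bounded in $\C^2$. Hence $\Psi(t,0)$ stays bounded as $t\to0$, whereas it must tend to the end of $L$. With the printed definition, $L$ is thus a hyperbolic enlarged leaf.

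(2) The solutions of $w'=x-w^2$ are $w=u'/u$, where $u\not\equiv0$ solves Airy's equation $u''=xu$. They are meromorphic on $\C$, so $\mathcal M$ contains $\C\times\PP^1$. An algebraic solution would be single-valued, hence rational. But for rational $w$, the function $w'+w^2$ is either bounded at infinity or has a pole of even order there, so it differs from $x$. By Lemma~\ref{nonliouville}, there is no Liouvillian first integral on $N=M$.
\end{proof}

The second example has trivial monodromy. It shows that the passage from solvable monodromy to a Liouvillian first integral in \cite[Section~5]{RR} fails in the presence of an irregular singular point. The exception also occurs inside polar divisors. On $(\PP^1)^3$, the field $s^{-1}\bigl(\partial_x+(x-w^2)\partial_w\bigr)$ has only meromorphic solutions and induces the same foliation on $\{s=0\}$.

We have not discussed the second theorem of \cite{RR}, on birational models in dimension three. Its proof applies (RR2) to the components of the polar divisor, so alternative (b) has to be taken into account there as well.

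\end{document}
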